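# Twisted span 2-categories and the universal biadjointable functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I,P\subset E$ be wide subcategories of an $\infty$-category $C$, closed under base change. We determine exactly when the $(\infty,2)$-category $\mathrm{Span}_2(C,E)_{P,I}$ of iterated spans is the universal target of $(I,P)$-biadjointable functors. This happens if and only if $I$ and $P$ are left cancellable, generate $E$, and satisfy a condition on the algebraic K-theory of retractive objects. For arbitrary left cancellable $I$ and $P$, we identify the universal target as a 2-category of spans twisted by K-theory. As an application, we construct 6-functor formalisms without compactifications whenever one of the two classes consists of truncated maps.

## 1. Introduction

In many 6-functor formalisms, the exceptional pushforward is assembled from adjoints of pullback functors. One starts with a functor $F$ on $C^{\mathrm{op}}$ and two classes of maps $I$ and $P$, such as the étale and the proper maps. One wants $e_!$ to be left adjoint to $e^*$ for $e\in I$ and right adjoint to $e^*$ for $e\in P$, coherently enough that $F$ extends to a category of spans. Liu–Zheng [LZ] and Mann [Man] constructed such extensions using compactifications.

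Cnossen, Lenz and Linskens [CLL] explained this construction by a universal property. A functor $F\colon C^{\mathrm{op}}\to\mathbb D$ to an $(\infty,2)$-category is *$(I,P)$-biadjointable* if:

- each $i^*$ with $i\in I$ has a left adjoint $i_\sharp$, and each $p^*$ with $p\in P$ has a right adjoint $p_*$;
- these adjoints satisfy the Beck–Chevalley condition for all base changes;
- the double Beck–Chevalley map $i_\sharp p'_*\to p_*i'_\sharp$ is invertible for each pullback square of a map in $I$ and a map in $P$.

A natural transformation is biadjointable if it commutes with these adjoints. A biadjointable functor $C^{\mathrm{op}}\to\mathbb B$ is *universal* if, for every $\mathbb D$, restriction identifies $\mathrm{Fun}(\mathbb B,\mathbb D)$ with the 2-category of biadjointable functors $C^{\mathrm{op}}\to\mathbb D$ and biadjointable transformations.

The 2-category $\mathrm{Span}_2(C,E)_{P,I}$ is a variant of Haugseng's iterated spans [Hau1]. Its 1-morphisms are spans $a\leftarrow u\to y$ with right leg in $E$. Its 2-morphisms are spans $u\xleftarrow{p}w\xrightarrow{i}v$ over $a$ and $y$, with $p\in P$ and $i\in I$. By [CLL, Theorem A], the inclusion
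$$h\colon C^{\mathrm{op}}\to\mathrm{Span}_2(C,E)_{P,I}$$
is universal under three hypotheses:

- **(H1)** $I$ and $P$ are left cancellable.
- **(H2)** Every map in $E$ is of the form $pi$ with $i\in I$ and $p\in P$.
- **(H3)** Every map in $I\cap P$ is truncated.

Two recent papers go beyond these hypotheses in other settings. Carmeli, Kapon and Nissan [CKN] do without (H2). They assume that both $I$ and $P$ are truncated, and they start from a functor that is already defined on $\mathrm{Span}(C,E)$. Fisher [Fis] does without (H3), and even without left cancellability, for two *nested* classes and at the level of $(\infty,1)$-categories. He shows that the universal category in which two pushforwards commute over pullback squares has morphisms labelled by the (partial) K-theory of retractive objects, and he obtains a corresponding category of labelled spans. This K-theory first appeared in work of Dauser and Kuijper [DK] on the uniqueness of 6-functor formalisms.

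These results leave open when $h$ is universal, and what the universal 2-category is when $h$ is not.

### Main results

Let $N\subset C$ be a left cancellable wide subcategory closed under base change. For $z\in C$, write $N_z$ for the category of retractive objects $z\to X\to z$ with $X\to z$ in $N$. It is pointed and has finite limits. We write $K(N_z)$ for the Waldhausen K-theory space of its opposite.

**Theorem A** (see Theorem 6.1). *Let $I,P\subset E\subset C$ be wide subcategories closed under base change. Then $h\colon C^{\mathrm{op}}\to\mathrm{Span}_2(C,E)_{P,I}$ is the universal $(I,P)$-biadjointable functor if and only if:*

1. *$I$ and $P$ are left cancellable;*
2. *$I$ and $P$ generate $E$ under composition;*
3. *the sum map $K(I_z)\times K(P_z)\to K(E_z)$ is an equivalence for every $z\in C$.*

This follows from a description of the universal 2-category that needs neither factorizations nor truncatedness.

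**Theorem B** (see Proposition 2.6, Corollary 3.5, Proposition 4.3 and Theorem 5.5). *Let $I,P\subset C$ be left cancellable wide subcategories closed under base change, and let $E$ be the subcategory they generate. There is a right fibration $\widehat E\to E$, equipped with lifts of $I$ and of $P$, whose fibre over $z$ is the classifying space of*
$$\Theta(z)\simeq K(I_z)\times_{K(E_z)}K(P_z).$$
*The target of the universal $(I,P)$-biadjointable functor is a 2-category $\mathbb S(C)$ with the following description.*

- *Its objects are those of $C$.*
- *A 1-morphism $a\to y$ consists of a map $g\colon u\to a$ in $C$ and a map $\omega\colon u\to y$ in $\widehat E$.*
- *A 2-morphism $(u,g,\omega)\Rightarrow(v,g',\omega')$ consists of a span $u\xleftarrow{p}w\xrightarrow{i}v$ over $a$, with $p\in P$ and $i\in I$, and a homotopy $\omega p\simeq\omega' i$ in $\widehat E$.*

When one class contains the other, the description of $\widehat E$ is already contained in [Fis]. The new assertions are the formula for $\Theta$ for general pairs of classes and the 2-categorical universal property.

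Condition (3) is often easy to decide.

**Corollary C** (see §6.2). *Let $I,P,E$ be as in Theorem B and put $Q=I\cap P$.*

1. *If $I$ or $P$ consists of truncated maps, then $h$ is universal.*
2. *If* (H2) *holds, then $\Theta(z)\simeq K(Q_z)$. In this case $h$ is universal if $Q$ consists of truncated maps, or if each $Q_{/z}$ has countable products.*
3. *If $C$ is stable and $I=P=C$, then $h$ is universal if and only if $K(C)$ is contractible.*
4. *There is an example in which $Q$ consists of the equivalences and $h$ is not universal.*

Part (2) recovers [CLL, Theorem A]. It also shows that $\mathrm{Span}_2(C)$ is universal for every $C$ with countable limits, for instance for all spaces. Parts (3) and (4) show that (H3) cannot be omitted from that theorem, and that (H2) cannot simply be weakened to generation.

If $I$ or $P$ is not left cancellable, we prove only that $h$ is not universal. We do not identify the universal 2-category in that case.

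### Construction of 6-functor formalisms

The passage in [CLL] from the universal property to 6-functor formalisms is formal, so it applies whenever the conditions of Theorem A hold (Corollary 6.3). In particular, suppose that $I$ is truncated, as the class of étale maps of schemes is. Then the usual base change and projection formulas suffice to define $e_!$ coherently for *all composites* of maps in $I$ and $P$. No compactification theorem is needed.

### Strategy and outline

In Section 2 we define $\widehat E$ by freely composing maps in $I$ and $P$, subject only to commutation over pullback squares. This is the gluing construction of [LZ]. We show that $\widehat E\to E$ is always a right fibration, and in Section 3 we compute its fibres. Section 4 constructs $\mathbb S(C)$.

Section 5 proves universality. Each cartesian cube in $C$ is classified by a map out of a free example in which $I\cap P$ is trivial, and to which [CLL, Theorem A] therefore applies. These examples generate the hom categories of $\mathbb S(C)$ under colimits, and this supplies all the required coherences. Section 6 contains the applications.

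### Conventions

"Category" means $\infty$-category and "2-category" means $(\infty,2)$-category. Categories are small with respect to a suitable universe. We write $\iota C$ for the core, $C(x,y)$ for mapping spaces, and $\mathbb D(x,y)$ for hom categories. For a left cancellable class $N$ closed under base change, $N_{/y}\subset C_{/y}$ is the full subcategory on the maps in $N$. It has finite limits, and all its morphisms lie in $N$. We use span categories of adequate triples as in [HHLN]; in $\mathrm{Span}_{P,I}$ the backward maps lie in $P$ and the forward maps in $I$.

## 2. Formal composites

### 2.1. Multisimplicial spaces

Let $\mathrm{cat}$ be the colimit-preserving functor from $d$-fold simplicial spaces to categories that sends the representable $\Delta^{n_1,\dots,n_d}$ to $[n_1]\times\dots\times[n_d]$. It is the category associated to the diagonal, so it preserves finite products. It can be computed one variable at a time.

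The classifying space of $\mathrm{cat}\,X$ is the realization $|X|$. Its objects come from vertices of $X$, and its morphisms are composites of edges. If $X$ is a Segal space, then $\mathrm{cat}\,X$ is its completion and has the same mapping spaces [Rez].

A map $Y\to X$ of bisimplicial spaces is a *right fibration* if passing to last vertices gives equivalences $Y_{m,n}\simeq X_{m,n}\times_{X_{0,0}}Y_{0,0}$. Left fibrations are defined using first vertices. The next two lemmas are standard; for versions of the second see [LZ, Jur, RS, Fis].

**Lemma 2.1.** *Pullback identifies right fibrations over $\mathrm{cat}\,X$ with right fibrations over $X$, with inverse $\mathrm{cat}$. The same holds for left fibrations.*

*Proof.* Right fibrations over $X$ are presheaves on its category of elements that invert the morphisms preserving last vertices. Hence $X\mapsto\mathrm{RFib}(X)$ takes colimits to limits. The pullback functor $\mathrm{PSh}(\mathrm{cat}\,X)\to\mathrm{RFib}(X)$ is an equivalence for $X=\Delta^{m,n}$, because the last vertex functor $\Delta_{/[m]}\to[m]$ is a localization at those morphisms. It is therefore an equivalence for every $X$.

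If $Y$ corresponds to $\mathcal Y\to\mathrm{cat}\,X$, then
$$\mathrm{PSh}(\mathrm{cat}\,Y)\simeq\mathrm{RFib}(X)_{/Y}\simeq\mathrm{PSh}(\mathcal Y).$$
So the essentially surjective functor $\mathrm{cat}\,Y\to\mathcal Y$ is an equivalence. ∎

**Lemma 2.2.** *Let $Y$ be a bisimplicial space such that $Y_{\bullet,0}$ and all $Y_{l,\bullet}$ are Segal spaces. Suppose that restriction to the row $[l]\times\{1\}$ and the column $\{0\}\times[1]$ gives equivalences $Y_{l,1}\simeq Y_{l,0}\times_{Y_{0,0}}Y_{0,1}$. Then composition gives an equivalence*
$$\{a\}\times_{Y_{0,0}}Y_{1,0}\times_{Y_{0,0}}Y_{0,1}\times_{Y_{0,0}}\{y\}\simeq(\mathrm{cat}\,Y)(a,y).$$

*Proof.* Put
$$A_l=\{a\}\times_{Y_{0,0}}Y_{1+l,0},\qquad Z_{l,r}=A_l\times_{Y_{l,0}}Y_{l,1+r}.$$
Here $A_l\to Y_{l,0}$ forgets the first vertex, and $Y_{l,1+r}\to Y_{l,0}$ retains only the first row. Forgetting the first row defines a map $Z\to Y$. The hypotheses give $Z_{l,r}\simeq Z_{0,0}\times_{Y_{0,0}}Y_{l,r}$. So $Z\to Y$ is a left fibration, and its fibre over $y$ is the left-hand side of the claim.

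Regard $A$ as constant in the second variable. The map $*\to A$ is the inclusion of the initial object of a coslice. For fixed $l$, the degeneracy $A_l\to Z_{l,\bullet}$ is a family of such inclusions. Both maps are therefore left orthogonal to left fibrations. Thus $Z$ corepresents evaluation at $a$, and we conclude by Lemma 2.1 and the Yoneda lemma. ∎

### 2.2. The category of formal composites

**Definition 2.3.** A *triple* is a category $C$ with two left cancellable wide subcategories $I,P$ that are closed under base change. Maps of triples preserve $I$, $P$, and base changes of maps in $I$ and in $P$. We write $\mathrm{Trip}$ for the resulting category, and $E\subset C$ for the subcategory generated by $I$ and $P$.

A wide subcategory closed under base change is left cancellable if and only if it contains the diagonals of its members. The diagonal of $gf$ is the composite of $\Delta_f$ with a base change of $\Delta_g$. Hence $E$ is again closed under base change and left cancellable.

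**Definition 2.4.** An *$(l,m,n)$-cube* in $C$ is a functor $[l]\times[m]\times[n]\to C$ with the following properties:

- maps in the second direction lie in $I$;
- maps in the third direction lie in $P$;
- squares spanned by two different directions are cartesian.

Cubes form a trisimplicial space $\mathrm{Cube}(C)$. A *grid* is a cube with $l=0$. We put
$$\mathrm{Grid}(C)=\mathrm{Cube}(C)_{0,\bullet,\bullet},\qquad \widehat E=\widehat E(C)=\mathrm{cat}\,\mathrm{Grid}(C).$$

There are evident functors $I\to\widehat E\leftarrow P$ and $\widehat E\to E$. We call the morphisms of $\widehat E$ that come from $I$ or $P$ *letters*. A map in $I\cap P$ gives two letters, which may be different.

Grids make sense in any adequate triple $(D,P,I)$. Write $(-)^{\mathrm{rev}}$ for reversal of the $P$-direction. A grid induces a functor $[m]\times[n]^{\mathrm{op}}\to\mathrm{Span}_{P,I}(D)$, and Lemma 2.2 shows that these functors assemble into a natural equivalence
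$$\mathrm{cat}\big(\mathrm{Grid}(D)^{\mathrm{rev}}\big)\simeq\mathrm{Span}_{P,I}(D).\tag{2.1}$$

**Lemma 2.5.** *Consider an adjunction $C\rightleftarrows C'$ between maps of triples. Suppose that the unit and counit have components in $I$, and that their naturality squares at maps in $P$ are cartesian. Then it induces an adjunction $\widehat E(C)\rightleftarrows\widehat E(C')$ whose unit and counit are given by the corresponding letters. In particular, $|\mathrm{Grid}(C)|\simeq|\mathrm{Grid}(C')|$. The same holds with $I$ and $P$ exchanged.*

*Proof.* A chain of $k$ natural transformations of this kind defines a map $\mathrm{Grid}(C)\times\Delta^{k,0}\to\mathrm{Grid}(C')$, and hence a functor $\widehat E(C)\times[k]\to\widehat E(C')$. This is natural in $[k]$ and compatible with whiskering. The case $k=1$ gives the unit and counit, and $k=2$ gives the triangle identities. ∎

The basic example is the adjunction $i_!\colon C_{/u}\rightleftarrows C_{/y}\colon i^*$ for $i\colon u\to y$ in $I$. Its counit consists of base changes of $i$, and its unit consists of sections of such base changes. All naturality squares of both are cartesian. The same applies to maps in $P$.

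**Proposition 2.6.** *The functor $\widehat E\to E$ is a right fibration with connected fibres. Its fibre over $z$ is equivalent to $|\mathrm{Grid}(E_z)|$.*

We write $\Theta(z)$ for the loop space of this fibre, that is, for the fibre of $\widehat E(z,z)\to E(z,z)$ over the identity.

*Proof.* Lemma 2.1 gives $\widehat E(C_{/y})\simeq\widehat E\times_CC_{/y}$. For $f\colon z\to y$, the mapping space from $f$ to $\mathrm{id}_y$ in this category is the fibre $\widehat E(z,y)_f$ of $\widehat E(z,y)\to C(z,y)$.

Let $i\colon u\to y$ be in $I$. By Lemma 2.5 applied to $i_!\dashv i^*$, composition with the letter $i$ is an equivalence
$$\widehat E(z,u)_f\to\widehat E(z,y)_{if}$$
for every $f\colon z\to u$. So this letter is a cartesian morphism. The same holds for letters from $P$, and therefore every morphism of $\widehat E$ is cartesian. Every morphism of $E$ lifts to a composite of letters, so $\widehat E\to E$ is a right fibration. Its fibres are connected because $\iota C\to\widehat E$ is essentially surjective and lifts $\iota C\to E$.

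The group $\Theta(z)$ is the endomorphism space of $\mathrm{id}_z$ in $\widehat E(C_{/z})$. By Lemma 2.1, $\widehat E(E_{/z})$ is a full subcategory of $\widehat E(C_{/z})$. We may therefore replace $C$ by $E_{/z}$, so that $C=E$ and $z$ is terminal. The fibre of a right fibration over $z$ is weakly equivalent to the comma category $\widehat E\times_EE_{z/}$. By Lemma 2.1 for left fibrations, this comma category is $\widehat E(E_{z/})=\widehat E(E_z)$. ∎

## 3. The fibres and algebraic K-theory

Let $\mathcal A$ be a pointed category with finite limits. Let $S_k\mathcal A$ be the category of diagrams $(A_{ij})_{0\le i\le j\le k}$ with $A_{ii}=0$ in which all squares are cartesian. Put $BK(\mathcal A)=|\iota S_\bullet\mathcal A|$ and $K(\mathcal A)=\Omega BK(\mathcal A)$. We use that $K$ preserves finite products and filtered colimits. We also use the additivity theorem: a fibre sequence $G'\to G\to G''$ of left exact functors gives $K(G)\simeq K(G')+K(G'')$. See [Wal, §1.4] and [Bar].

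Throughout this section, $(D,I,P)$ is a triple such that $D$ is pointed with finite limits and $I,P$ generate all morphisms. The example to keep in mind is $D=E_z$. Put
$$\Phi(D;I,P)=|\mathrm{Grid}(D)|\simeq|\mathrm{Span}_{P,I}(D)|.$$
This space is connected; its loop space is a K-theory of squares in the sense of [CKMZ]. Let $D_I\subset D$ be the full subcategory of objects $X$ with $X\to0$ in $I$, and define $D_P$ similarly.

A map of cospans with components in $I$ induces a map in $I$ on pullbacks. Indeed, the induced map is a composite of base changes of two of the components and of the diagonal of the third. The same holds for $P$. In particular, the category $D_{m,n}\subset\mathrm{Fun}([m]\times[n],D)$ of grids is closed under finite limits.

**Lemma 3.1.** *There is a natural equivalence $\Phi(D;\mathrm{all},\mathrm{all})\simeq BK(D)$. The inclusion $\Phi(D_I;\mathrm{all},\mathrm{all})\to\Phi(D;I,\mathrm{all})$ is an equivalence, and similarly for $P$.*

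*Proof.* For the pair $(I,\mathrm{all})$, the simplicial space $\mathrm{Grid}(D)_{m,\bullet}$ is the nerve of the category of $I$-chains $X_0\to\dots\to X_m$ and cartesian transformations. Base change along $0\to X_m$ is right adjoint to the inclusion of the groupoid of chains with $X_m=0$. This groupoid is the same for $D$ and for $D_I$, which proves the second claim.

For $I=\mathrm{all}$, the functor $X_\bullet\mapsto(\mathrm{fib}(X_i\to X_j))_{i\le j}$ takes values in $\iota S_mD$ and is simplicial in $m$. It restricts to an equivalence on the groupoid above. This proves the first claim. ∎

Give $S_kD$ the pointwise classes. The next proof follows the familiar proof of additivity for the Q-construction, as in [HLS].

**Lemma 3.2.** *The map $\Phi(D;I,P)\to\Omega|\Phi(S_\bullet D;I,P)|$ is an equivalence.*

*Proof.* For $k\ge2$, the last column identifies $\mathcal W=S_kD$ with $\mathrm{Fun}([k-1],D)$. Consider
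$$t\colon\mathrm{Span}_{P,I}(\mathcal W)\to\mathrm{Span}_{P,I}(D),\qquad A\mapsto A_{k-1,k}.$$
Its fibre over $Y$ is $\mathrm{Span}_{P,I}(\mathcal W_Y)$, where $\mathcal W_Y=\mathrm{Fun}([k-2],D_{/Y})$.

Let $Z\xleftarrow{q}W\xrightarrow{j}Y$ be a morphism in the base, and let $B\in\mathcal W_Z$ and $A\in\mathcal W_Y$. By left cancellability, lifts $B\leftarrow B'\to A$ of this morphism are the same as spans $j_!q^*B\leftarrow B'\to A$ in $\mathcal W_Y$. Hence the inclusion of the fibre into $t\downarrow Y$ has a left adjoint, and the transition functors between fibres are the functors $j_!q^*$.

These are weak equivalences by Lemma 2.5, applied to $j_!\dashv j^*$ and $q_!\dashv q^*$. Quillen's Theorem B [Cis, §4.6] now gives a fibre sequence
$$\Phi(\mathcal W_0)\to\Phi(S_kD)\to\Phi(D).$$
The face map $d_k\colon S_kD\to S_{k-1}D$ restricts to an equivalence on $\mathcal W_0$. Since $\Phi(D)$ is connected, $(d_k,t)$ gives an equivalence $\Phi(S_kD)\simeq\Phi(S_{k-1}D)\times\Phi(D)$.

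Thus $\Phi(S_\bullet D)$ is a monoid with underlying space $\Phi(D)$. It is connected, hence grouplike, and the claim follows. ∎

**Theorem 3.3.** *There is an equivalence $\Phi(D;I,P)\simeq BK(D_I)\times_{BK(D)}BK(D_P)$, where the maps are induced by the inclusions.*

*Proof.* By Lemma 3.1, it suffices to show that the square formed by the four spaces $\Phi(D;I',P')$, with $I'\in\{I,\mathrm{all}\}$ and $P'\in\{P,\mathrm{all}\}$, is cartesian.

Let $D'_{m,n}$ be the category of grids for $(I',P')$. Then $\mathrm{Grid}(S_kD)_{m,n}=\iota S_k(D'_{m,n})$. Lemma 3.2 therefore gives, naturally in $(I',P')$,
$$\Phi(D;I',P')\simeq\Omega\big|(m,n)\mapsto BK(D'_{m,n})\big|.$$

Let $R_m(I')$ be the category of $I'$-chains of length $m$ ending in $0$, and define $R_n(P')$ similarly. For a grid $\sigma$ with last vertex $y$, the grid $\sigma\times_y0$ is the product of its last row and its last column. Recording $y$, this row and this column defines a left exact functor
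$$D'_{m,n}\to D\times R_m(I')\times R_n(P').$$
It has the section $(y,A,B)\mapsto(y\times A_j\times B_k)_{j,k}$. The resulting endofunctor of $D'_{m,n}$ induces the identity on K-theory, by additivity for the fibre sequence $\sigma\times_y0\to\sigma\to\mathrm{const}\,y$. Hence
$$BK(D'_{m,n})\simeq BK(D)\times BK(R_m(I'))\times BK(R_n(P')),$$
naturally in $(I',P')$.

So for each $(m,n)$ the four spaces $BK(D'_{m,n})$ form a cartesian square. They are all connected, so the square stays cartesian after realization [BF, Theorem B.4]. ∎

When factorizations exist, the answer simplifies. The cofilteredness argument below is the one from [CLL, Proposition 3.39].

**Proposition 3.4.** *If every morphism of $D$ is of the form $pi$, then $\Phi(D;I,P)\simeq BK(D_Q)$, where $Q=I\cap P$.*

*Proof.* Let $\mathcal A_m$ be the category with nerve $\mathrm{Grid}(D)_{m,\bullet}$. Its objects are $I$-chains $X_0\to\dots\to X_m$, and its morphisms are cartesian transformations with components in $P$. Let $\mathcal A'_m$ be the category of such chains together with a map $X_m\to\overline X$ in $I$, where $\overline X\in D_P$. A morphism in $\mathcal A'_m$ includes an arbitrary compatible map on $\overline X$.

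The comma category of $\mathcal A'_m\to\mathcal A_m$ over $X_\bullet$ is the category $\mathcal K$ of diagrams $X_m\xleftarrow{p}Y\xrightarrow{i}\overline Y$ with $p\in P$, $i\in I$ and $\overline Y\in D_P$. Dropping the condition $i\in I$ gives a larger category with finite limits, computed in $P_{/X_m}$ and $D_P$. By factoring $Y\to\overline Y$, we see that each of its objects receives a map from an object of $\mathcal K$. Hence $\mathcal K$ is cofiltered, and $\mathcal A'_m\to\mathcal A_m$ is a weak equivalence by Quillen's Theorem A.

Base change along $0\to\overline X$ is right adjoint to the inclusion of the full subcategory of $\mathcal A'_m$ on which $\overline X=0$. The nerve of this subcategory is $\mathrm{Grid}(D_I)_{m,\bullet}$ for the pair $(\mathrm{all},Q)$. The inclusions and forgetful functors are simplicial in $m$, so $\Phi(D;I,P)\simeq\Phi(D_I;\mathrm{all},Q)$. Lemma 3.1 identifies the latter with $BK(D_Q)$. ∎

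**Corollary 3.5.** *For any triple, $\Theta(z)\simeq K(I_z)\times_{K(E_z)}K(P_z)$. It is contractible if and only if the sum map $K(I_z)\times K(P_z)\to K(E_z)$ is an equivalence. Under* (H2), *$\Theta(z)\simeq K(Q_z)$.*

*Proof.* Apply Proposition 2.6, Theorem 3.3 and Proposition 3.4 to $D=E_z$. For the second claim, note that the connected space $B\Theta(z)$ is the fibre of the difference map $BK(I_z)\times BK(P_z)\to BK(E_z)$ between connected infinite loop spaces. ∎

## 4. Twisted span 2-categories

### 4.1. The underlying category

Let $\mathcal S(C)$ be obtained by applying $\mathrm{cat}$ to $\mathrm{Cube}(C)$ with its *first* direction reversed. It receives functors $j\colon C^{\mathrm{op}}\to\mathcal S(C)$ and $\widehat E\to\mathcal S(C)$, written $g\mapsto g^*$ and $\omega\mapsto\omega_!$. A cube induces a functor $[l]^{\mathrm{op}}\times[m]\times[n]\to\mathrm{Span}(C,E)$, so there is also a natural functor $\mathcal S(C)\to\mathrm{Span}(C,E)$.

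**Proposition 4.1.** *The assignment $(u,g,\omega)\mapsto\omega_!g^*$ is an equivalence*
$$\operatorname*{colim}_{u\in\iota C}\,C(u,a)\times\widehat E(u,y)\simeq\mathcal S(C)(a,y).$$

*Proof.* Put $\widehat E_l=\mathrm{cat}(\mathrm{Cube}(C)_{l,\bullet,\bullet})$. A cube is determined, through base change, by its last grid and by the $l$-chain ending at its last vertex. So evaluation at $l\in[l]$ is a right fibration $\mathrm{Cube}(C)_{l,\bullet,\bullet}\to\mathrm{Grid}(C)$. By Lemma 2.1, $\widehat E_l\to\widehat E$ is a right fibration and
$$\mathrm{Cube}(C)_{l,0,0}\simeq\iota C\times_{\iota\widehat E}\iota\widehat E_l.$$

Let $Y_{l,r}$ be the space of functors $[r]\to\widehat E_l$ with lifts of all vertices to $\mathrm{Cube}(C)_{l,0,0}$, and reverse the $l$-direction. Then $Y_{l,\bullet}$ is a Segal space with completion $\widehat E_l$, so $\mathrm{cat}\,Y=\mathcal S(C)$. Moreover, $Y_{\bullet,0}$ is the nerve of $C^{\mathrm{op}}$. The two facts in the previous paragraph give the remaining hypothesis of Lemma 2.2, which yields the formula. ∎

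### 4.2. The 2-morphisms

Let $C_{m,n}\subset\mathrm{Fun}([m]\times[n],C)$ be the full subcategory of grids. Let $I_{m,n}$ consist of the transformations with components in $I$ whose naturality squares in the $P$-direction are cartesian. Define $P_{m,n}$ symmetrically.

This is again a triple, with base changes computed pointwise. Indeed, let $\rho'\to\rho$ be a pointwise base change of a map in $I_{m,n}$ to a grid $\rho$. Its components lie in $I$, and its squares in the $P$-direction are cartesian. Hence the maps of $\rho'$ in the $P$-direction lie in $P$, and the squares of $\rho'$ are cartesian. The maps of $\rho'$ in the $I$-direction lie in $I$ by left cancellability. Left cancellability of $I_{m,n}$ follows from that of $I$ and the pasting law. The argument for $P_{m,n}$ is symmetric.

The triples $C_{m,n}$ are functorial in $C$, $[m]$ and $[n]$.

**Lemma 4.2.** *Evaluation at the last vertex gives an equivalence*
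$$\widehat E(C_{m,n})(\sigma,\mathrm{const}\,y)\simeq\widehat E(\sigma(m,n),y).$$

*Proof.* Factor the adjunction between evaluation and constant diagrams as $C_{m,n}\rightleftarrows C_{0,n}\rightleftarrows C$. Both counits are identities. The first unit lies in $I_{m,n}$ because $\sigma$ is a grid, and its naturality squares at maps in $P_{m,n}$ are cartesian by definition of that class. The second unit satisfies the symmetric conditions. Now apply Lemma 2.5 twice. ∎

Let $(\mathbb M_k)_{m,n}$ be the space of functors $[k]\to\mathcal S(C_{m,n})$ together with identifications of their vertices with constant grids. Then $\mathbb M_\bullet$ is a Segal object in bisimplicial spaces, and $\mathbb M_0$ is constant at $\iota C$.

The functor $\mathrm{cat}((-)^{\mathrm{rev}})$ preserves colimits and finite products, hence fibre products over constant objects. Thus $[k]\mapsto\mathrm{cat}(\mathbb M_k^{\mathrm{rev}})$ is a Segal object in categories with a space of objects. It presents a 2-category [Hau2], which we call the *twisted span 2-category* $\mathbb S(C)$. It is functorial in $C$, and the cells with $m=n=0$ give a natural functor $\mathcal S(C)\to\mathbb S(C)$. By construction,
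$$\mathbb S(C)(a,y)=\mathrm{cat}\big(M(a,y)^{\mathrm{rev}}\big),\qquad M(a,y)_{m,n}=\mathcal S(C_{m,n})(\mathrm{const}\,a,\mathrm{const}\,y).$$

**Proposition 4.3.** *The hom categories of $\mathbb S(C)$ are as described in Theorem B. The core of $\mathbb S(C)(a,y)$ is $\mathcal S(C)(a,y)$.*

*Proof.* By Proposition 4.1 and Lemma 4.2,
$$M(a,y)_{m,n}\simeq\big\{\sigma\in\mathrm{Grid}(C)_{m,n},\ g\colon\sigma(m,n)\to a,\ \omega\in\widehat E(\sigma(m,n),y)\big\}.\tag{4.1}$$
Hence $M(a,y)\to\mathrm{Grid}(C_{/a})$ is a right fibration. Transport along an edge precomposes $\omega$ with the corresponding letter, as one sees from the units in Lemma 4.2.

The hypotheses of Lemma 2.2, with the reversed $P$-direction taken first, pass from $\mathrm{Grid}(C_{/a})$ to $M(a,y)$. This gives the stated description of the morphisms. An invertible morphism has invertible image in $\mathrm{Span}_{P,I}(C_{/a})$, so both its legs are invertible. Morphisms with invertible legs are exactly the paths in $M(a,y)_{0,0}=\mathcal S(C)(a,y)$. ∎

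### 4.3. Comparison with iterated spans

Let $\mathcal T_k$ be the category whose objects are the $k$-simplices $\mathrm{Tw}[k]\to C$ of $\mathrm{Span}(C,E)$. Its morphisms are the natural transformations that are invertible at the objects $(j\le j)$. Give it the pointwise classes $I$ and $P$. Unwinding [CLL, Construction 4.12], the 2-category $\mathrm{Span}_2(C,E)_{P,I}$ is presented by the Segal object $[k]\mapsto\mathrm{Span}_{P,I}(\mathcal T_k)$. In particular, its hom categories are $\mathrm{Span}_{P,I}(C_{/a}\times_CE_{/y})$.

The functor from $\mathcal S(C_{m,n})$ to the span category of $C_{m,n}$ sends a point of $(\mathbb M_k)_{m,n}$ to a functor $\mathrm{Tw}[k]\to C_{m,n}$. This is the same as an $(m,n)$-grid in $\mathcal T_k$. By (2.1), we obtain a natural 2-functor under $C^{\mathrm{op}}$,
$$\pi\colon\mathbb S(C)\to\mathrm{Span}_2(C,E)_{P,I}.$$

**Proposition 4.4.** *The 2-functor $\pi$ is an equivalence if and only if $\Theta(z)$ is contractible for every $z$.*

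*Proof.* It is essentially surjective. On hom categories it is induced by $M(a,y)\to\mathrm{Grid}(C_{/a}\times_CE_{/y})$. By (4.1) and Proposition 2.6, the fibre of this map over a grid $\sigma$ is equivalent to $\Theta(\sigma(m,n))$. This proves sufficiency. Conversely, by Proposition 4.3, the map on cores of hom categories has fibre $\Theta(z)$ over the identity of $z$. ∎

## 5. Universality of twisted span 2-categories

We use the following results of [CLL].

- Every triple has a universal biadjointable functor $C^{\mathrm{op}}\to\mathbb B(C)$. It is natural in $C$ and essentially surjective (Theorem 2.10, Corollary 2.14 and Proposition 2.17).
- For every biadjointable $G\colon C^{\mathrm{op}}\to\mathrm{Cat}$, evaluation at $\mathrm{id}_a$ identifies biadjointable transformations $\mathbb B(C)(a,-)\to G$ with $G(a)$ (Proposition 2.16).
- If (H2) holds and $I\cap P=\iota C$, then $\mathbb B(C)\simeq\mathrm{Span}_2(C,E)_{P,I}$ (a special case of Theorem A there).

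Call a triple *elementary* if (H2) holds, $I\cap P=\iota C$, and $\widehat E\simeq E$. For an elementary triple, Proposition 4.4 shows that $C^{\mathrm{op}}\to\mathbb S(C)$ is universal. The triples $(C,I,\iota C)$ and $(C,\iota C,P)$ are elementary.

### 5.1. Free triples on cubes

Let $L_m$ be obtained from $[m-1]$ by freely adjoining finite limits [Lur, 5.3.6.2], with $L_0=*$. Thus left exact functors $L_m\to\mathcal A$ correspond to chains of length $m$ in $\mathcal A$ ending at the terminal object. Define a triple
$$F_{l,m,n}=[l]\times L_m\times L_n,\qquad I=\iota[l]\times L_m\times\iota L_n,\qquad P=\iota[l]\times\iota L_m\times L_n.$$
Its grids form the product of $\iota[l]$ with the external product of the nerves of $L_m$ and $L_n$. So $\widehat E=\iota[l]\times L_m\times L_n=E$, and the triple is elementary.

Let $F_{l,m,n}^{\triangleright}$ be obtained by adjoining a new terminal object $\infty$, where the new maps to $\infty$ belong to neither class. This triple is elementary too.

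**Lemma 5.1.** *The triple $F_{l,m,n}$ corepresents $C\mapsto\mathrm{Cube}(C)_{l,m,n}$. The pointed triple $(F^{\triangleright}_{l,m,n},\infty)$ corepresents $(C,a)\mapsto\mathrm{Cube}(C_{/a})_{l,m,n}$.*

*Proof.* Let $\varphi\colon F_{l,m,n}\to C$ be a map of triples that sends the terminal object $(l,1,1)$ to $y$. Then
$$\varphi(c,A,B)\simeq\varphi(c,1,1)\times_y\varphi(l,A,1)\times_y\varphi(l,1,B),$$
because this product is formed by base change of maps in $I$ and $P$. The three factors are a chain of length $l$ ending at $y$, a left exact functor $L_m\to I_{/y}$, and a left exact functor $L_n\to P_{/y}$. Conversely, the product over $y$ of any three such data is a map of triples, and the two constructions are mutually inverse.

In the same way, a cube ending at $y$ is the product of three chains ending at $y$, lying in $C$, $I$ and $P$ respectively. The first claim now follows from the universal properties of $L_m$ and $L_n$. The second is the first applied to $C_{/a}$. ∎

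**Corollary 5.2.** *For every triple, $C^{\mathrm{op}}\to\mathbb S(C)$ is biadjointable.*

*Proof.* Each condition concerns a cube of shape $(1,1,0)$, $(1,0,1)$ or $(0,1,1)$. Such a cube comes from an elementary triple $F$, where the condition holds. The 2-functor $\mathbb S(F)\to\mathbb S(C)$ preserves adjunctions and Beck–Chevalley maps. ∎

We thus obtain a natural 2-functor $r\colon\mathbb B(C)\to\mathbb S(C)$. It is an equivalence for elementary triples. Let $\mathcal F\subset\mathrm{Trip}$ be the full subcategory on the triples $F_{l,m,n}$ and $F_{l,m,n}^\triangleright$.

**Lemma 5.3.** *There is a natural functor $\mathcal S(C)\to\mathbb B(C)$ under $C^{\mathrm{op}}$ whose composite with $r$ is the given functor $\mathcal S(C)\to\mathbb S(C)$.*

*Proof.* By Lemma 5.1, the functor $C\mapsto\mathrm{Cube}(C)$ is left Kan extended from $\mathcal F$. Since $\mathrm{cat}$ preserves colimits, so are $C\mapsto\mathcal S(C)$ and $C\mapsto C^{\mathrm{op}}$. As $r$ is an equivalence on $\mathcal F$, natural transformations out of either functor lift uniquely along $r$. ∎

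### 5.2. Generating the hom categories

From now on we regard $\mathbb B(C)(a,-)$ and $\mathbb S(C)(a,-)$ as functors $\mathcal S(C)\to\mathrm{Cat}$. We call natural transformations between such functors *linear*.

Fix $a\in C$. Let $\mathcal J$ be the category of maps of pointed triples $\varphi\colon(F,f)\to(C,a)$ with $F\in\mathcal F$. Write $\varphi_!$ for left Kan extension along $\mathcal S(F)\to\mathcal S(C)$.

**Proposition 5.4.** *The canonical linear map*
$$\operatorname*{colim}_{\varphi\in\mathcal J}\ \varphi_!\,\mathbb S(F)(f,-)\longrightarrow\mathbb S(C)(a,-)$$
*is an equivalence.*

*Proof.* Since $\mathrm{cat}$ preserves colimits, it suffices to prove the analogous statement for $M(a,-)_{m,n}$ with $m,n$ fixed. Define a presheaf on $C$ by
$$N(y)=M(a,y)_{m,n}\times_{\mathcal S(C)(a,y)}C(y,a),$$
using evaluation at the last vertex. This is natural in $(C,a)$. By (4.1), $N(y)$ is the space of grids ending at $y$ together with a map $y\to a$.

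We first show that the map $j_!N\to M(a,-)_{m,n}$ is an equivalence, where $j_!$ is left Kan extension along $j\colon C^{\mathrm{op}}\to\mathcal S(C)$. By Proposition 4.1,
$$\mathcal S(C)(v,y)\simeq\operatorname*{colim}_{(u,\omega)}C(u,v)$$
naturally in $v\in C$. Here $(u,\omega)$ ranges over the space of $u\in\iota C$ and $\omega\in\widehat E(u,y)$. The coend formula therefore gives $(j_!N)(y)\simeq\operatorname{colim}_{(u,\omega)}N(u)$. The map in question sends $(\sigma,g)\in N(u)$ to $\omega_!(\sigma,g,\mathrm{id})$, which is $(\sigma,g,\omega)$ in the notation of (4.1). So it is an equivalence.

Now let $\mathcal N(C,a)\to C$ be the right fibration classified by $N$. Then $j_!N$ is the colimit of the corepresentable functors $\mathcal S(C)(y,-)$ over $\mathcal N(C,a)$.

An $l$-simplex of $\mathcal N(C,a)$ is a chain $y_0\to\dots\to y_l$ together with a point of $N(y_l)$. This is the same as an $(l,m,n)$-cube in $C_{/a}$. By Lemma 5.1, the space of $l$-simplices is thus corepresented by $(F^\triangleright_{l,m,n},\infty)$. It follows that
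$$\mathcal N(C,a)\simeq\operatorname*{colim}_{\mathcal J}\mathcal N(F,f)$$
as simplicial spaces, and hence as categories.

Decompose the colimit over $\mathcal N(C,a)$ accordingly. Since $\varphi_!$ preserves colimits and corepresentable functors, the piece indexed by $\varphi$ is $\varphi_!M(f,-)_{m,n}$. This proves the claim. ∎

### 5.3. Proof of universality

**Theorem 5.5.** *For every triple, $r\colon\mathbb B(C)\to\mathbb S(C)$ is an equivalence. In other words, $C^{\mathrm{op}}\to\mathbb S(C)$ is the universal $(I,P)$-biadjointable functor.*

*Proof.* The 2-functor $r$ is essentially surjective. Fix $a\in C$. Since $r$ is an equivalence on $\mathcal F$, Proposition 5.4 gives a linear map
$$s\colon\mathbb S(C)(a,-)\simeq\operatorname*{colim}_{\mathcal J}\varphi_!\mathbb S(F)(f,-)\simeq\operatorname*{colim}_{\mathcal J}\varphi_!\mathbb B(F)(f,-)\longrightarrow\mathbb B(C)(a,-).$$
Naturality of $r$ gives $rs\simeq\mathrm{id}$, and $s$ sends $\mathrm{id}_a$ to $\mathrm{id}_a$.

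We will show that the restriction of $s$ to $C^{\mathrm{op}}$ is a biadjointable transformation. Then $sr$ is a biadjointable endomorphism of $\mathbb B(C)(a,-)$ preserving $\mathrm{id}_a$. So $sr\simeq\mathrm{id}$ by [CLL, Proposition 2.16], and the theorem follows. We treat left adjoints. The argument for $P$ is the same, with units in place of counits.

Let $i\colon v\to y$ be in $I$. For the elementary triple $(C,I,\iota C)$, we have $i_!\dashv i^*$ in the span 2-category. The counit $\varepsilon_i$ is the 2-morphism with trivial backward leg and forward leg $i$ [CLL, Proposition 4.14]. We also write $\varepsilon_i$ for its images in $\mathbb B(C)$ and $\mathbb S(C)$. These are counits, and they are natural in maps of triples.

Write $\theta\colon\psi s\simeq s\psi$ for the equivalences expressing linearity, where $\psi$ is a morphism of $\mathcal S(C)$. Call $Y\in\mathbb S(C)(a,y)$ *good* if, for every $i\colon v\to y$ in $I$,
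$$s(\varepsilon_iY)\circ\theta\simeq\varepsilon_i(sY)\colon\ i_!i^*sY\to sY.$$

*Step 1: $g^*$ is good for every $g\colon y\to a$.* The pair $(i,g)$ is a $(0,1,0)$-cube in $C_{/a}$. So it comes from a map $\varphi\colon(F,\infty)\to(C,a)$ with $F=F^\triangleright_{0,1,0}$. By construction, the restriction of $s$ along $\varphi$ is the linear map induced by the 2-functor $\mathbb S(F)\simeq\mathbb B(F)\to\mathbb B(C)$. This 2-functor preserves $\varepsilon_i$ and whiskering, which gives the claim.

*Step 2: if $Y'$ is good and $e\colon y'\to y$ is a letter, then $e_!Y'$ is good.* Let $i'\colon v'\to y'$ be the base change of $i$ along $e$. We claim that there is an equivalence $\chi\colon i_!i^*e_!\simeq e_!i'_!i'^*$ in the mapping space $\mathcal S(C)(y',y)$ such that
$$\varepsilon_ie_!\simeq(e_!\varepsilon_{i'})\circ\chi\tag{5.1}$$
in $\mathbb B(C)$, and hence also in $\mathbb S(C)$.

By naturality it suffices to check this in an elementary triple: in $(C,I,\iota C)$ if $e$ is a letter from $I$, and in $F_{0,1,1}$ if it is a letter from $P$. There $\mathcal S$ is the span category and $\mathbb B$ is the span 2-category. Both $\varepsilon_ie_!$ and $e_!\varepsilon_{i'}$ are the 2-morphism from $(y'\leftarrow v'\to y)$ to $(y'=y'\to y)$ with trivial backward leg and forward leg $i'$. This proves the claim.

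The equivalences $\theta$ are compatible with composition in $\mathcal S(C)$. They are also compatible with $\chi$, because $\chi$ lies in $\mathcal S(C)$. Suppressing them from the notation, (5.1) and the goodness of $Y'$ give
$$s(\varepsilon_ie_!Y')\simeq e_!s(\varepsilon_{i'}Y')\circ\chi\simeq e_!\varepsilon_{i'}(sY')\circ\chi\simeq\varepsilon_i(e_!sY').$$

*Step 3: conclusion.* Every object is of the form $\omega_!g^*$ with $\omega$ a composite of letters. By Steps 1 and 2, every object is good.

Let $X\in\mathbb S(C)(a,v)$, and let $\eta$ be the unit of $i_!\dashv i^*$. The Beck–Chevalley map for $s$ at $X$ is
$$i_!sX\xrightarrow{i_!s(\eta X)}i_!s\,i^*i_!X\simeq i_!i^*s\,i_!X\xrightarrow{\varepsilon_i}s\,i_!X.$$
Since $i_!X$ is good and $\theta$ is natural, this composite is $s(\varepsilon_ii_!X)\circ s(i_!\eta X)\circ\theta$. By the triangle identity it is $\theta\colon i_!sX\simeq s\,i_!X$, which is invertible. ∎

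This completes the proof of Theorem B.

## 6. Applications

### 6.1. Proof of Theorem A

**Theorem 6.1.** *Let $I,P\subset E\subset C$ be wide subcategories closed under base change. Then $h$ is universal if and only if conditions* (1)–(3) *of Theorem A hold.*

*Proof.* If the conditions hold, then $h$ is universal by Corollary 3.5, Proposition 4.4 and Theorem 5.5.

Conversely, suppose that $h$ is universal, so in particular biadjointable. Its target is a sub-2-category of $\mathrm{Span}_2(C')$, where $C'$ is a category with all pullbacks into which $C$ embeds [CLL, Construction 4.12]. In $\mathrm{Span}_2(C')$, the map $i^*$ has a left adjoint whose unit has forward leg $\Delta_i$ [CLL, Proposition 4.14].

Adjoints are unique, and invertible 2-morphisms have invertible legs. So if $i^*$ has a left adjoint in the sub-2-category, then $\Delta_i\in I$. Hence $I$ is left cancellable. The same argument with counits applies to $P$, which proves (1).

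Let $E_0\subset E$ be generated by $I$ and $P$. By Theorem 5.5, the composite
$$\mathbb S(C)\xrightarrow{\pi}\mathrm{Span}_2(C,E_0)_{P,I}\hookrightarrow\mathrm{Span}_2(C,E)_{P,I}$$
is a map between two universal objects under $C^{\mathrm{op}}$, hence an equivalence. Essential surjectivity on hom categories gives $E_0=E$, which is (2). Thus $\pi$ is an equivalence, and (3) follows from Proposition 4.4 and Corollary 3.5. ∎

### 6.2. Vanishing and non-vanishing of the twist

*Proof of Corollary C(1)–(3).* For a pointed category $\mathcal A$ with finite limits, put
$$\mathcal A[\Omega^{-1}]=\operatorname{colim}(\mathcal A\xrightarrow{\Omega}\mathcal A\xrightarrow{\Omega}\cdots).$$
Additivity for $\Omega X\to0\to X$ shows that $\Omega$ acts invertibly on $K(\mathcal A)$. Hence $K(\mathcal A)\simeq K(\mathcal A[\Omega^{-1}])$.

(1) By symmetry, assume that $I$ is truncated. Every $I$-map in $E_z$ is inverted by some power of $\Omega$, and $\Omega$ preserves $P$-maps. So $I_z[\Omega^{-1}]=0$. For $X\in E_z$, the map $X\to0$ is a composite of maps in $I$ and $P$, so $\Omega^nX\in P_z$ for large $n$. Hence $P_z[\Omega^{-1}]\simeq E_z[\Omega^{-1}]$, and condition (3) of Theorem A holds.

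(2) The formula is part of Corollary 3.5. If $Q$ is truncated, then $Q_z[\Omega^{-1}]=0$. If $Q_{/z}$ has countable products, then $\Pi X=\prod_{\mathbb N}X$ is a left exact endofunctor of $Q_z$ with $\mathrm{id}\times\Pi\simeq\Pi$. So the identity of $K(Q_z)$ is null.

(3) Taking the fibre of $X\to z$ identifies $Q_z$ with $C$, so $\Theta(z)\simeq K(C)$. ∎

For example, $h$ is not universal for perfect complexes over a field. It is also not universal for the opposite of the category of finite spaces, where $\Theta(z)$ is the finite version of Waldhausen's $A(z)$.

The next example proves Corollary C(4).

**Example 6.2.** Let $C$ be the bounded derived category of coherent sheaves on $\mathbb P^1_k$. Let $\mathcal A\subset C$ consist of the complexes with torsion cohomology. Let $\mathcal B\subset C$ consist of the finite sums of shifts of $\mathcal O$. Both are stable subcategories. Let $I$ and $P$ be the maps with fibre in $\mathcal A$ and in $\mathcal B$ respectively. These classes are closed under base change and left cancellable.

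Since $\mathcal A\cap\mathcal B=0$, the class $I\cap P$ consists of the equivalences. Since $\mathcal A$ and $\mathcal B$ generate $C$ under extensions, $I$ and $P$ generate all maps. The map in condition (3) is $K(\mathcal A)\times K(\mathcal B)\to K(C)$. It is not injective on $\pi_0$, because the skyscraper sheaves at $0$ and $\infty$ have different classes in $K_0(\mathcal A)$ and the same class in $K_0(C)$. So $h$ is not universal.

### 6.3. Constructing 6-functor formalisms

**Corollary 6.3.** *Let $C$ have finite products, and let $I,P\subset E\subset C$ satisfy the conditions of Theorem A. For instance, let $I$ and $P$ be left cancellable and closed under base change, with $I$ truncated and $E$ the subcategory they generate.*

*Let $\mathcal D_0\colon C^{\mathrm{op}}\to\mathrm{CAlg}(\mathrm{Cat})$ be a functor whose underlying functor is $(I,P)$-biadjointable, and suppose that the $i_\sharp$ and the $p_*$ satisfy the projection formula. Then $\mathcal D_0$ extends uniquely to a lax symmetric monoidal 2-functor*
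$$\mathcal D\colon\mathrm{Span}_2(C,E)_{P,I}\to\mathrm{Cat}.$$
*For any expression of $e\in E$ as a composite of maps in $I$ and $P$, the functor $e_!$ is the corresponding composite of functors $i_\sharp$ and $p_*$.*

*Proof.* Under (H1)–(H3) this is [CLL, Theorem 5.17]. The proof in [CLL, §5] uses the description of the hom categories of $\mathrm{Span}_2$, which holds for every triple by §4.3. Apart from this, it uses (H2) and (H3) only to apply the non-monoidal universal property. That property is applied to the powers $C^n$, and to the cartesian unstraightening of $\mathbf n\mapsto C^n$ over $\mathrm{Span}(\mathrm{Fin})$ with its fibrewise classes.

These are triples, by the first part of the proof of [CLL, Lemma 5.5], and their two classes generate the corresponding class $E$. In each of them, the categories $I_z$, $P_z$ and $E_z$ are finite products of the corresponding categories for $C$. Since $K$ preserves finite products, Theorem A applies to all these triples, and the proof goes through unchanged. The last assertion follows from functoriality of $\mathcal D$. ∎

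## References

- **[Bar]** C. Barwick, *On the algebraic K-theory of higher categories*, J. Topol. 9 (2016).
- **[BF]** A. K. Bousfield and E. M. Friedlander, *Homotopy theory of Γ-spaces, spectra, and bisimplicial sets*, Lecture Notes in Math. 658 (1978).
- **[Cis]** D.-C. Cisinski, *Higher categories and homotopical algebra*, Cambridge University Press, 2019.
- **[CKMZ]** J. Campbell, J. Kuijper, M. Merling and I. Zakharevich, *Algebraic K-theory for squares categories*, arXiv:2310.02852.
- **[CKN]** S. Carmeli, G. Kapon and N. Nissan, *Six functor formalisms via internal higher algebra*, arXiv:2609.37520.
- **[CLL]** B. Cnossen, T. Lenz and S. Linskens, *Universality of span 2-categories and the construction of 6-functor formalisms*, arXiv:2505.19192.
- **[DK]** A. Dauser and J. Kuijper, *Uniqueness of six-functor formalisms*, preprint, 2024.
- **[Fis]** W. Fisher, *Exchange theorems and coherent duality in six functors*, arXiv:2607.12123.
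- **[Hau1]** R. Haugseng, *Iterated spans and classical topological field theories*, Math. Z. 289 (2018).
- **[Hau2]** R. Haugseng, *Rectification of enriched ∞-categories*, Algebr. Geom. Topol. 15 (2015).
- **[HHLN]** R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, *Two-variable fibrations, factorisation systems and ∞-categories of spans*, Forum Math. Sigma 11 (2023).
- **[HLS]** F. Hebestreit, A. Lachmann and W. Steimle, *The localisation theorem for the K-theory of stable ∞-categories*, Proc. Roy. Soc. Edinburgh Sect. A.
- **[Jur]** B. Juran, *On orthogonal factorization systems and double categories*, preprint, 2025.
- **[Lur]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[LZ]** Y. Liu and W. Zheng, *Gluing restricted nerves of ∞-categories*, arXiv:1211.5294.
- **[Man]** L. Mann, *A p-adic 6-functor formalism in rigid-analytic geometry*, arXiv:2206.02022.
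- **[Rez]** C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
- **[RS]** G. Raptis and W. Steimle, *The span-squares adjunction*, arXiv:2606.10052.
- **[Wal]** F. Waldhausen, *Algebraic K-theory of spaces*, Lecture Notes in Math. 1126 (1985).
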